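\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\gap}{gap}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Completing the Gaussian Mechanism for\\ Tractable Bayesian Inference from Privatized Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact Bayesian inference from a differentially private release involves an integral over all confidential databases. Data augmentation MCMC handles this integral by imputing one record at a time, in the expectation that privacy leaves the records only weakly dependent. For the Gaussian mechanism this can fail: imputation is NP-hard at every fixed noise level. We show that the curator can remove the difficulty by releasing more. Our \emph{completed Gaussian mechanism} publishes the usual noisy sum of vectors in the unit ball, together with noisy higher moments of those vectors. Under $\mu$-Gaussian differential privacy, the noise variance of the sum rises from $4/\mu^2$ to $\coth(\mu^2/4)$, which at $\mu=1$ is about $1\%$ in standard deviation. For every model, query, dimension, sample size $n$ and output, the marginal likelihood is then log-concave in the data distribution, and each single-record Gibbs update contracts relative entropy by the factor $1-1/n$. The full sampler attains at least $63\%$ of the spectral gap of a sampler with perfect imputation. We obtain dimension-free convergence rates for the full sampler in sufficiently informative exponential families, and in all convex models with log-concave priors.
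\end{abstract}

\section{Introduction}\label{sec:intro}

{\bf Motivation.} A curator who follows differential privacy \citep{dwork2006} publishes noisy statistics along with the law of the noise. An analyst can therefore write down the exact posterior distribution of the parameters of any model for the confidential data. Computing with it is harder, because the likelihood averages over every database that could have produced the release.

\citet{ju2022} proposed a general method for this problem. Their sampler treats the database as missing data, and alternates between a parameter update and a sweep of single-record updates. They asked how much is lost by moving one record at a time, and suggested that little should be lost, since no single record has much effect on a private release. Their theory bounds the acceptance rate and the cost of a sweep. It does not give a polynomial bound on the number of sweeps, as the minorization constant in their analysis decays exponentially with the sample size. The question behind their method therefore remained: for a release of many statistics, can one have privacy, accuracy and efficient exact inference together?

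{\bf Related literature.} Inference through the marginal likelihood of a private release goes back to \citet{williams2010}. One group of methods approximates this likelihood or the posterior, for instance by normal limits \citep{bernstein2018,awan2026}. A second group targets the exact posterior and improves on the sampler of \citet{ju2022}, through better record proposals \citep{xiong2025} or joint Hamiltonian moves \citep{chang2026}. General comparison theorems relate such samplers to the two-block Gibbs sampler, provided that the conditional updates are known to mix \citep{ascolani2024,qin2025}. All of this work takes the mechanism as given. We know of no earlier mechanism that has the accuracy of Gaussian noise for arbitrary queries at a fixed privacy level, and whose posterior over databases can provably be sampled in time polynomial in the dimension.

Our tools come from the theory of Lorentzian, or strongly log-concave, polynomials \citep{anari2019,branden2020}. \citet{lee2025} proved that the partition function of a spin system on a complete graph is Lorentzian when its interaction matrix has one positive eigenvalue. \citet{cryan2021} proved entropy contraction for the Markov chains associated with such polynomials. Closest to our construction is the work of \citet{guo2026} on vector balancing. They study signs $\xi_i=\pm1$ with weight $\prod_{i<j}(1-\xi_i\xi_j\ip{v_i}{v_j})$, and prove that $\sum_i\xi_iv_i$ is subgaussian and that Glauber dynamics mixes rapidly. We take this form of weight from them. An analyst cannot choose the weight, however, since Bayes' rule dictates it. The issue is whether a private and accurate mechanism has it as its likelihood.

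{\bf Our contribution.} We construct such a mechanism. The Gaussian mechanism couples each pair of records through a factor $e^{-z}$, where $z$ is a scaled inner product of their contributions to the query. A suitably weighted noisy $m$th moment contributes a further factor $e^{-z^m/m}$, and
\[
e^{-z}\,e^{-z^2/2}\,e^{-z^3/3}\cdots=1-z .
\]
Releasing all these moments therefore produces exactly the weight above. At small and moderate privacy budgets the cost is slight (Proposition~\ref{prop:privacy}). The construction also covers adaptive sequences of Gaussian queries, and the curator needs no knowledge of the analyst's model or prior.

For this mechanism the marginal likelihood is log-concave in the data distribution (Theorem~\ref{thm:structure}). Imputation converges at the rate guaranteed for independent records (Theorem~\ref{thm:impute}), and updating one record at a time loses at most a factor $1-1/e$ in spectral gap (Theorem~\ref{thm:compare}). These statements hold for every model, dimension and output. We then bound the remaining dependence between the parameter and the database. The full sampler needs logarithmically many sweeps in exponential families whose information exceeds the noise variance (Theorem~\ref{thm:expfam}). Its relaxation time is $O(n)$ sweeps in every convex model with a log-concave prior, whatever the query (Theorem~\ref{thm:convex}).

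Two converse results explain the design. Without the extra moments, imputation is NP-hard (Theorem~\ref{thm:hard}). Among Gaussian mechanisms, only the completed ones have our concavity property (Proposition~\ref{prop:rigid}). For exponentially large record spaces we give a release of polynomial length (Proposition~\ref{prop:sketch}) and a sampler that only simulates from the model (Theorem~\ref{thm:simulate}).

\section{Problem Setup}\label{sec:setup}

The confidential database is $x=(x_1,\dots,x_n)\in\X^n$, where $\X$ is a standard Borel space and $n$ is public. Given a parameter $\theta$ with proper prior $p(\theta)$, the records are independent with common law $F_\theta$. We assume that the analyst could solve the problem without privacy.

\begin{assum}\label{as:nonprivate}
The analyst can sample from the confidential-data posterior $p(\theta\mid x)$.
\end{assum}

{\bf Differential privacy.} A mechanism draws a release $s$ from a density $\eta(\cdot\mid x)$. It satisfies $\mu$-\emph{Gaussian differential privacy} ($\mu$-GDP) if, whenever $x$ and $x'$ differ in one record, testing $\eta(\cdot\mid x)$ against $\eta(\cdot\mid x')$ is at least as hard, at every significance level, as testing $N(0,1)$ against $N(\mu,1)$ \citep{dong2022}. This implies approximate and zero-concentrated differential privacy.

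\begin{assum}[Bounded Additive Query]\label{as:query}
The query is $T(x)=\sum_{i=1}^n t(x_i)$, where $t:\X\to\R^d$ is measurable and $\|t(a)\|_2\le1$ for all $a\in\X$.
\end{assum}

After centering and scaling, this covers any collection of counts, marginal tables or clamped regression statistics. The sensitivity is $\Delta=\sup_{a,a'}\|t(a)-t(a')\|\le2$. The \emph{Gaussian mechanism} releases $T(x)+N(0,\sigma^2I_d)$, and it is $\mu$-GDP exactly when $\sigma\ge\Delta/\mu$. Correlated Gaussian noise reduces to this case by a linear change of $t$.

{\bf The augmented posterior.} For a distribution $F$ on $\X$, the marginal likelihood is
\[
p(s\mid F)=\int\eta(s\mid x)\,F^{\otimes n}(dx).
\]
Data augmentation avoids this integral by targeting the joint posterior
\begin{equation}\label{eq:joint}
\pi(d\theta,dx)\ \propto\ p(d\theta)\,F_\theta^{\otimes n}(dx)\,\eta(s\mid x).
\end{equation}
We write $\pi_\theta$ for the law of $x$ given $\theta$ and $s$. The \emph{ideal sampler} alternates exact draws from $p(\theta\mid x)$ and $\pi_\theta$. Its spectral gap is
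\begin{equation}\label{eq:ideal}
\gamma_\star=\inf_h\frac{\E_\pi\Var_{\pi_\theta}(h)}{\Var_\pi(h)},
\end{equation}
where $h$ ranges over nonconstant square-integrable symmetric functions of $x_1,\dots,x_n$. All spectral gaps in this paper are taken over functions symmetric in the records. Inference does not depend on the order of the records, and any starting law can be made exchangeable by shuffling them.

\section{Data Augmentation MCMC under a Completed Mechanism}\label{sec:main}

We define the mechanism and describe its posterior, and then analyze the sampler. The last two subsections show why the extra release is needed and how to shorten it. All proofs are in the supplemental materials.

\subsection{The Completed Gaussian Mechanism}\label{sec:mechanism}

\begin{definition}\label{def:mech}
Let $\sigma>1$ and $u=t/\sigma$. The \emph{completed Gaussian mechanism} releases $s=(s_1,s_2,\dots)$, where
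\[
s_m=\frac1{\sqrt m}\sum_{i=1}^n u(x_i)^{\otimes m}+Z_m
\]
and all entries of the tensors $Z_m\in(\R^d)^{\otimes m}$ are independent standard normal variables.
\end{definition}

The first block gives $\sigma s_1=T(x)+N(0,\sigma^2I_d)$, the ordinary Gaussian release. The whole output is a Gaussian release of $\Phi(x)=\sum_i\phi(x_i)$, where $\phi(a)=(u(a)^{\otimes m}/\sqrt m)_{m\ge1}$. These features have the kernel
\begin{equation}\label{eq:kernel}
k(a,a')=\ip{\phi(a)}{\phi(a')}=-\log\bigl(1-\ip{u(a)}{u(a')}\bigr).
\end{equation}
The series $w_s(a)=\ip{s}{\phi(a)}$ almost surely converges uniformly to a bounded function (Section~\ref{sec:proof1}). By ``every output'' we mean every $s$ for which this holds. Relative to the law of pure noise, the release has density
\begin{equation}\label{eq:lik}
\eta(s\mid x)=e^{\ip{s}{\Phi(x)}-\|\Phi(x)\|^2/2}
=\prod_{i=1}^n\omega_s(x_i)\prod_{i<j}\bigl(1-\ip{u(x_i)}{u(x_j)}\bigr),
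\end{equation}
where $\omega_s(a)=\exp\{w_s(a)-k(a,a)/2\}$.

By \eqref{eq:lik} the function $w_s$ is sufficient, so the tensors need never be formed. It equals $\sum_ik(x_i,\cdot)$ plus a centered Gaussian process with covariance $k$, which is a functional release in the sense of \citet{hall2013}. When $\X$ is finite, the curator publishes one Gaussian vector of length $|\X|$.

\begin{prop}\label{prop:privacy}
The completed Gaussian mechanism is $\mu$-GDP if
\[
\sigma^2\ \ge\ \min\bigl\{\coth(\mu^2/4),\ \Delta^2/\mu^2+2\bigr\}.
\]
This statement and \eqref{eq:lik} remain true if each coordinate of $t$ is chosen after seeing the earlier coordinates of $s_1$, provided that $s_2,s_3,\dots$ are released last and the bounds $1$ and $\Delta$ hold for every transcript.
\end{prop}

When $\Delta=2$, the ratio of this variance to that of the Gaussian mechanism is at most $(\mu^2/4)\coth(\mu^2/4)\le1+\mu^4/48$. At $\mu=1$ the variance is $4.083$ in place of $4$. The adaptive case includes full-batch noisy gradient descent with clipped gradients.

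\begin{thm}\label{thm:structure}
For the completed Gaussian mechanism, the following hold for every $n$ and every output $s$.
\begin{itemize}
\item[(a)] The function $F\mapsto p(s\mid F)^{1/n}$ is concave on the set of all distributions on $\X$.
\item[(b)] For every $\theta$, every bounded $g$ and $i\ne j$, we have $\Cov_{\pi_\theta}(g(x_i),g(x_j))\le0$.
\item[(c)] For every $\theta$, we have $\Cov_{\pi_\theta}(T)\preceq\sigma^2I_d$.
\end{itemize}
\end{thm}

The confidential-data likelihood $\prod_iF(x_i)$ has property (a), and the theorem says that privatization preserves it. In particular, maximum likelihood over a convex class of distributions remains a concave maximization.

Once \eqref{eq:lik} is available, part (a) for finite $\X$ follows from \citet[Theorem~3.1]{lee2025}, and part (c) is an analogue of the subgaussian bound of \citet{guo2026}. We give a short direct proof for general $\X$.

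\subsection{Convergence of the Sampler}\label{sec:sampler}

Algorithm~\ref{alg:da} follows the data augmentation scheme of \citet{ju2022}. It differs in choosing records at random and drawing each from its exact conditional law.

\begin{algorithm}[htbp]
\caption{One iteration (sweep) of the data augmentation sampler}\label{alg:da}
\begin{enumerate}
\item Draw $\theta\sim p(\theta\mid x)$.
\item Repeat $n$ times: choose $i$ uniformly from $\{1,\dots,n\}$, and redraw $x_i$ from the law proportional to
\[
\omega_s(a)\prod_{j\ne i}\bigl(1-\ip{u(a)}{u(x_j)}\bigr)\,F_\theta(da).
\]
\end{enumerate}
\end{algorithm}

Let $P_\theta$ be the kernel of one record update, and let $Q$ be the kernel on $\X^n$ of one full iteration. We measure the cost of a cold start by
\[
B=1+\sup_{x,x'}\log\frac{\eta(s\mid x)}{\eta(s\mid x')}.
\]
For fixed $\sigma$ and any true database, $\E B=O(n^2+n\sqrt d)$; see Section~\ref{sec:proof1}.

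\begin{thm}\label{thm:impute}
For every model, query, output and parameter value, and every exchangeable law $\nu$ on $\X^n$,
\[
\KL(\nu P_\theta\,\|\,\pi_\theta)\le\Bigl(1-\frac1n\Bigr)\KL(\nu\,\|\,\pi_\theta),
\qquad\text{and}\qquad \gap(P_\theta)\ge\frac1n .
\]
Started from $F_\theta^{\otimes n}$, the chain is within total variation distance $\delta\in(0,1)$ of $\pi_\theta$ after $\lceil n\log(B/\delta^2)\rceil$ updates.
\end{thm}

With no release at all, the records are independent and the gap is $1/n$. Conditioning on the completed release therefore never lowers the gap. The next result answers, for this mechanism, the question of what single-record updates lose.

\begin{thm}\label{thm:compare}
For every model, prior, query and output,
\[
(1-e^{-1})\,\gamma_\star\ \le\ \gap(Q)\ \le\ \gamma_\star .
\]
Suppose that, in place of Assumption~\ref{as:nonprivate}, the analyst has a reversible kernel for $p(\theta\mid x)$ that is symmetric in the records and has gap at least $\gamma_0$ for all $x$. Then the chain that applies this kernel or Step 2 with equal probability has gap at least $\frac14\min\{\gamma_0,1-e^{-1}\}\,\gamma_\star$.
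\end{thm}

{\bf Computational complexity.} We count arithmetic operations on real numbers and draws of standard random variables. Let $\X$ be finite, and tabulate $\ip{u(a)}{u(a')}$ once. The sampler maintains the vector with entries $\prod_j(1-\ip{u(a)}{u(x_j)})$, $a\in\X$, so one record update costs $O(|\X|)$. An imputed database thus costs $O(n|\X|\log(B/\delta))$ operations.

\subsection{Necessity of the Completion}\label{sec:necessity}

No choice of algorithm gives a comparable guarantee from the first block $s_1$ alone.

\begin{thm}\label{thm:hard}
Fix any $\sigma>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm does the following. Given a finite set $\X$, rational $F$, $t$ and $s\in\R^d$ with $\|t\|\le1$, and $n$ in unary, it samples within total variation distance $1/4$ of the law proportional to
\[
\exp\bigl\{-\|T(x)-s\|^2/(2\sigma^2)\bigr\}\prod_iF(x_i).
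\]
\end{thm}

The theorem holds however strong the fixed privacy guarantee is. Its proof uses the fact that records are counted in whole numbers. Gaussian noise leaves a faint periodic trace of this, and many queries can amplify the trace until it encodes a maximum cut.

The next result shows that the logarithmic kernel in \eqref{eq:kernel} is forced.

\begin{prop}\label{prop:rigid}
Let $\X$ be finite, let $\psi:\X\to\R^m$ be arbitrary, and consider the release $\sum_i\psi(x_i)+N(0,I_m)$. Suppose that $F\mapsto p(s\mid F)^{1/n}$ is concave for some $n\ge2$ and some $s$. Then for any $a_0\in\X$ there are vectors $u(a)$ of norm less than one such that
\[
\ip{\psi(a)-\psi(a_0)}{\psi(a')-\psi(a_0)}=-\log\bigl(1-\ip{u(a)}{u(a')}\bigr).
\]
Hence the release is statistically equivalent to a completed Gaussian mechanism.
\end{prop}

\subsection{A Release of Polynomial Length}\label{sec:sketch}

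When records are strings of $b$ bits, a table of length $|\X|$ is too large. The curator can then compress the higher moments with public randomness.

\begin{prop}\label{prop:sketch}
Fix $\mu$ and $\sigma$ as in Proposition~\ref{prop:privacy}. Let $\X\subseteq\{0,1\}^b$, let $t$ be nonadaptive, and let $\beta\in(0,1)$. There is a random map $\tilde\phi$, independent of the data, whose first $d$ coordinates are $u$ and which with probability at least $1-\beta$ satisfies
\begin{equation}\label{eq:sketch}
\bigl|\ip{\tilde\phi(a)}{\tilde\phi(a')}-k(a,a')\bigr|\le n^{-2}\qquad\text{for all }a,a'\in\X .
\end{equation}
Its length, and the time needed to construct it and to evaluate it from $t(a)$, are polynomial in $n$, $d$, $b$ and $\log(1/\beta)$. Under \eqref{eq:sketch}, the \emph{sketched release} $\sum_i\tilde\phi(x_i)+N(0,I)$ is $\sqrt{\mu^2+4/n^2}$-GDP. For every model and output, the sampler for its exact posterior has $\gap(P_\theta)\ge1/(en)$ and $\gap(Q)\ge0.3\,\gamma_\star$.
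\end{prop}

\section{Exponential Families and Log-Linear Models}\label{sec:expfam}

The results so far leave one source of slow mixing, which is the dependence between $\theta$ and $x$. We first treat the case where the query is a sufficient statistic. Let
\[
F_\theta(da)=e^{\ip{\theta}{t(a)}-A(\theta)}F_0(da),\qquad p(\theta)\propto e^{-V(\theta)},
\]
where $\theta$ ranges over an open convex set $\Theta\subseteq\R^d$ and $V$ is twice continuously differentiable.

\begin{thm}\label{thm:expfam}
Suppose that $n\nabla^2A+\nabla^2V\succeq\kappa I_d$ on $\Theta$, with $\kappa>\sigma^2$. Then for every output of the completed mechanism, $p(\theta\mid s)$ is $(\kappa-\sigma^2)$-strongly log-concave. If Algorithm~\ref{alg:da} starts from the prior predictive law of $x$, then the law $\nu_j$ of $(\theta,x)$ after $j$ iterations satisfies
\[
\KL(\nu_j\,\|\,\pi)\le B\Bigl\{1-(1-e^{-1})\Bigl(1-\frac{\sigma^2}{\kappa}\Bigr)\Bigr\}^{j}.
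\]
\end{thm}

The matrix $n\nabla^2A$ is the sampling covariance of $T$. For a log-concave prior, the condition therefore holds when sampling variability exceeds the privacy noise in every direction, uniformly on $\Theta$.

{\bf Log-linear models.} Let $\X=\{-1,1\}^K$ with $F_0$ uniform, and fix any $d$ distinct nonempty sets $S$ of attributes. Let $t(a)$ have the coordinates $d^{-1/2}\prod_{l\in S}a_l$. Let $\Theta$ be the convex set on which all ratios of cell probabilities are below a constant $\lambda>1$, and let $V$ be convex. Since $dF_\theta/dF_0\ge1/\lambda$,
\[
\nabla^2A(\theta)\succeq\lambda^{-1}\Cov_{F_0}(t)=I_d/(\lambda d).
\]
Once $n\ge2\lambda\sigma^2d$, Theorem~\ref{thm:expfam} gives $\KL(\nu_j\|\pi)\le0.7^jB$. Thus a sample size linear in the number of parameters suffices for convergence to the exact posterior in $O(\log(B/\delta))$ sweeps.

\section{Convex Models}\label{sec:convex}

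We now allow an arbitrary query, which need not identify the parameter. We call a model \emph{convex} if $\Theta$ is a bounded open convex subset of a Euclidean space and $\theta\mapsto F_\theta$ is affine on its closure. Examples are contingency tables with linear constraints on their cell probabilities, mixtures of known components, and monotone histogram densities.

\begin{thm}\label{thm:convex}
Consider a convex model with a positive log-concave prior density. For every query and every output of the completed mechanism, $p(\theta\mid s)$ is log-concave, and
\[
\gamma_\star\ge\frac1{4n+1},\qquad \gap(Q)\ge\frac{1-e^{-1}}{4n+1}.
\]
\end{thm}

The bound depends on neither the two dimensions, the privacy level, nor the shape of $\Theta$. It covers Dirichlet priors with all parameters at least one. Its order cannot be improved: for Bernoulli records with a uniform prior and $t\equiv0$, taking $h=\sum_ix_i$ in \eqref{eq:ideal} gives $\gamma_\star\le2/(n+2)$. The proof combines Theorem~\ref{thm:structure}(a,b) with an isoperimetric inequality for the Hilbert metric of $\Theta$.

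{\bf Models that can only be simulated.} On a large record space, even the one-record law in Step 2 may be hard to sample. We can instead draw several candidates from $F_\theta$ and select one with probability proportional to its likelihood. This suffices when the release is generated by the analyst's model.

\begin{thm}\label{thm:simulate}
Fix $\mu$ and a sketched release satisfying \eqref{eq:sketch}. Let the model be as in Theorem~\ref{thm:convex}, or let it consist of one arbitrary distribution. There is an algorithm whose output law $\hat\pi_s$ satisfies
\[
\E\,\TV\bigl(\hat\pi_s,\ p(\theta,x\mid s)\bigr)\le\delta,
\]
where $s$ has its prior predictive law. It uses $\mathrm{poly}(n,1/\delta)$ vector operations, evaluations of $\tilde\phi$, and draws from $p(\theta)$, $F_\theta$ and $p(\theta\mid x)$.
\end{thm}

\section{Discussion}\label{sec:discussion}

Mechanisms are usually chosen for privacy and accuracy, and computation is left to the analyst. Our results show that the curator can also secure tractable imputation, for all models at once. For queries of sensitivity $2$, the relative cost in noise variance is at most $\mu^4/48$.

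The results have limits. First, they concern Gaussian differential privacy. We do not know whether a pure $\epsilon$-differentially private mechanism can give the same guarantees with the accuracy of Laplace noise. Second, completion needs $\sigma>1$, so its relative cost grows for large privacy budgets. It also needs the confidential data, so an analyst cannot apply it to an existing release. Third, outside Sections~\ref{sec:expfam} and~\ref{sec:convex} we match the ideal sampler but do not bound its gap, which can be small if the posterior of $\theta$ is multimodal. Finally, Theorem~\ref{thm:hard} is a statement about worst-case outputs, and the polynomials in Proposition~\ref{prop:sketch} and Theorem~\ref{thm:simulate} are too large for practical use. A much shorter sketch would be valuable.

\newpage
\appendix
\begin{center}
\textbf{\large Supplemental Materials}
\end{center}
\setcounter{equation}{0}
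\setcounter{section}{0}
\renewcommand{\thesection}{S-\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Statement on Societal Impacts}

The higher moments consume part of the privacy budget, and Proposition~\ref{prop:privacy} accounts for them. Efficient imputation is available to an adversary as well as to an analyst. It does not weaken the stated guarantee, which holds against unlimited computation.

\section{Proofs in Section~\ref{sec:mechanism}}\label{sec:proof1}

Throughout, $r=1/\sigma<1$ and $\bar k=-\log(1-r^2)$, so that $\|u\|\le r$ and $|k|\le\bar k$.

\subsection{The likelihood and the privacy guarantee}

For unit vectors $v,v'\in\R^d$ we have $\|v^{\otimes m}-v'^{\otimes m}\|^2=2-2\ip{v}{v'}^m\le m\|v-v'\|^2$. The Sudakov--Fernique inequality gives $\E\sup_{\|v\|=1}|\ip{Z_m}{v^{\otimes m}}|\le2\sqrt{md}$. Summing over $m$, the series for $w_s$ converges uniformly almost surely, and
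\[
\E\sup_a|w_s(a)|\le n\bar k+2\sqrt d\,r/(1-r).
\]
The first equality in \eqref{eq:lik} is the Cameron--Martin formula. The second follows by expanding $\|\Phi(x)\|^2$ and using \eqref{eq:kernel}. Also $B\le1+2n\sup|w_s|+n^2\bar k/2$, which gives the stated bound on $\E B$.

\begin{proof}[Proof of Proposition~\ref{prop:privacy}]
Write $v=u(a)$ and $v'=u(a')$. By \eqref{eq:kernel},
\[
\|\phi(a)-\phi(a')\|^2=\log\frac{(1-\ip{v}{v'})^2}{(1-\|v\|^2)(1-\|v'\|^2)}.
\]
This is at most $2\log\frac{1+r^2}{1-r^2}=4\operatorname{artanh}(r^2)$, which is at most $\mu^2$ if $\sigma^2\ge\coth(\mu^2/4)$. For the second bound, the numerator minus the denominator equals
\[
\|v-v'\|^2+\ip{v}{v'}^2-\|v\|^2\|v'\|^2\le\Delta^2r^2 .
\]
The logarithm is therefore at most $\Delta^2r^2/(1-r^2)^2=\Delta^2/(\sigma^2-2+\sigma^{-2})$, which is at most $\mu^2$ if $\sigma^2\ge\Delta^2/\mu^2+2$. So $\Phi$ has sensitivity at most $\mu$, and the nonadaptive case follows.

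In the adaptive case, regard each coordinate of $s_1$ as one round and $(s_2,s_3,\dots)$ as a last round. Multiplying the conditional densities of the rounds gives \eqref{eq:lik}, with $u$ determined by $s_1$.

For privacy we use the argument for fully adaptive composition \citep{smith2022,koskela2022}. Fix neighboring databases, and let $\delta_j$ be the difference of their conditional means in round $j$. It is determined by the earlier rounds, and $\sum_j\|\delta_j\|^2\le\mu^2$ by the calculation above. Append one more Gaussian coordinate whose mean difference brings this sum to exactly $\mu^2$. This can only make testing easier. Under the first database, the log likelihood ratio is now $G+\mu^2/2$, where $G=\sum_j\ip{\delta_j}{\zeta_j}$ and $\zeta_j$ is the noise in round $j$. Successive conditioning gives $\E\exp\{\mathrm i\tau G+\frac{\tau^2}2\sum_j\|\delta_j\|^2\}=1$ for all real $\tau$, so $G\sim N(0,\mu^2)$. By the Neyman--Pearson lemma, the testing problem is equivalent to that of $N(\mu,1)$ against $N(0,1)$.
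\end{proof}

\subsection{Structure of the posterior}

In this subsection, $u$ is any measurable map from $\X$ to a separable Hilbert space with $\sup\|u\|<1$. Put $M(a,a')=1-\ip{u(a)}{u(a')}$. For a finite nonzero measure $\rho$ on $\X$, define
\begin{equation}\label{eq:gibbs}
\mathcal Z_n(\rho)=\int\prod_{i<j}M(x_i,x_j)\,\rho^{\otimes n}(dx),\qquad
\pi_{n,\rho}(dx)=\frac{\prod_{i<j}M(x_i,x_j)}{\mathcal Z_n(\rho)}\,\rho^{\otimes n}(dx).
\end{equation}
This class of laws is closed under conditioning: given $x_n=a$, the other records have law $\pi_{n-1,M(a,\cdot)\rho}$.

The proof of the next lemma adapts known arguments. Part (i) uses the trickle-down method of \citet{oppenheim2018}. Part (iii) uses an inequality of Alexandrov--Fenchel type, as in \citet{lee2025} and \citet{guo2026}. Part (iv) follows \citet{cryan2021} and \citet{anari2022}.

\begin{lem}\label{lem:core}
The following hold for all $n$ and $\rho$.
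\begin{itemize}
\item[(i)] If $n\ge2$ and $g$ is bounded, then $\Cov_{\pi_{n,\rho}}(g(x_1),g(x_2))\le0$.
\item[(ii)] The function $\rho\mapsto\mathcal Z_n(\rho)^{1/n}$ is concave.
\item[(iii)] For every vector $v$, $\Var_{\pi_{n,\rho}}\bigl(\sum_i\ip{v}{u(x_i)}\bigr)\le\|v\|^2$.
\item[(iv)] Let $\nu$ be exchangeable, and let $H_j$ be the relative entropy of the law of $(x_1,\dots,x_j)$ under $\nu$ with respect to its law under $\pi_{n,\rho}$. If $H_n<\infty$, then $H_{n-1}\le(1-1/n)H_n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use induction on $n$, for all $\rho$ at once. For $n=2$, choose $c$ with $\int(g-c)\,d\rho=0$. Then
\[
\Cov(g(x_1),g(x_2))\le\E\bigl[(g(x_1)-c)(g(x_2)-c)\bigr]
=-\frac{\|\int(g-c)\,u\,d\rho\|^2}{\mathcal Z_2(\rho)}\le0 .
\]
For $n\ge3$, let $\mathcal Ag(a)=\E[g(x_2)\mid x_1=a]$. By exchangeability, $\mathcal A$ is a self-adjoint Markov operator on $L^2$ of the one-record marginal. Conditioning on $x_3$ and applying the induction hypothesis gives
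\[
\ip{g}{\mathcal Ag}=\E[g(x_1)g(x_2)]\le\E[(\mathcal Ag(x_3))^2]=\ip{g}{\mathcal A^2g}.
\]
Hence every point $\lambda$ of the spectrum satisfies $\lambda\le\lambda^2$. Since $M$ lies between two positive constants, the density of the kernel of $\mathcal A$ with respect to the marginal is at least some $c'>0$. So $\mathcal A$ has norm at most $1-c'$ on functions of mean zero. Its spectrum on that space is therefore nonpositive, which is (i).

(ii) Let $\rho_\tau=(1-\tau)\rho_0+\tau\rho_1$ and $z(\tau)=\mathcal Z_n(\rho_\tau)$. The case $n=1$ is linear, so let $n\ge2$. For $0<\tau<1$, the function $g=d(\rho_1-\rho_0)/d\rho_\tau$ is bounded. Taking expectations under $\pi_{n,\rho_\tau}$ and using (i),
\[
\frac{z'}z=n\,\E g(x_1),\qquad
\frac{z''}z=n(n-1)\,\E[g(x_1)g(x_2)]\le\Bigl(1-\frac1n\Bigr)\Bigl(\frac{z'}z\Bigr)^2 .
\]
This says that $(z^{1/n})''\le0$.

(iii) Let $\|v\|<1$, and add two points $y_0,y_1$ to $\X$ with $u(y_0)=0$ and $u(y_1)=v$. For signed measures $\alpha,\alpha'$ put
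\[
\mathcal B(\alpha,\alpha')=\int\prod_{i<j\le n+2}M(x_i,x_j)\ \alpha(dx_{n+1})\,\alpha'(dx_{n+2})\,\rho^{\otimes n}(dx_1\cdots dx_n).
\]
Apply (i) to $n+2$ records with base measure $\rho+\varepsilon\delta_{y_0}+\varepsilon\delta_{y_1}$, taking for $g$ the density of a signed measure $\alpha$ on $\{y_0,y_1\}$. Letting $\varepsilon\to0$ gives
\[
\mathcal B(\alpha,\alpha)\,\mathcal B(\rho,\rho)\le\mathcal B(\alpha,\rho)^2 .
\]
Some nonzero such $\alpha$ has $\mathcal B(\alpha,\rho)=0$. So the $2\times2$ matrix $(\mathcal B(\delta_{y_i},\delta_{y_j}))$ is not positive definite. Its diagonal is positive, so its determinant is at most zero. With $\Pi_v=\prod_{i\le n}(1-\ip{v}{u(x_i)})$ and expectations under $\pi_{n,\rho}$, this reads
\[
(1-\|v\|^2)\,\E\Pi_v^2\le(\E\Pi_v)^2,\qquad\text{that is,}\qquad \Var(\Pi_v)\le\|v\|^2\,\E\Pi_v^2 .
\]
For arbitrary $v$, apply this to $\tau v$, divide by $\tau^2$, and let $\tau\to0$.

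(iv) Let $g$ be bounded, and take $\rho_0=\rho$ and $\rho_1=e^g\rho$ in (ii). A concave function lies below its tangent at $\tau=0$, so under $\pi_{n,\rho}$,
\[
\E\,e^{\sum_ig(x_i)}\le\bigl(\E\,e^{g(x_1)}\bigr)^n .
\]
The variational formula for relative entropy then gives $n\,\E_\nu g(x_1)-n\log\E\,e^{g(x_1)}\le H_n$. Taking the supremum over $g$ yields $nH_1\le H_n$.

Apply this inequality to the conditional laws given $x_1,\dots,x_j$, and average under $\nu$. By the chain rule, with $H_0=0$,
\[
(n-j)(H_{j+1}-H_j)\le H_n-H_j,\qquad\text{so}\qquad H_n-H_{j+1}\ge\frac{n-j-1}{n-j}\,(H_n-H_j).
\]
Combining these for $j=0,\dots,n-2$ gives $H_n-H_{n-1}\ge H_n/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By \eqref{eq:lik}, $p(s\mid F)=\mathcal Z_n(\omega_sF)$ and $\pi_\theta=\pi_{n,\omega_sF_\theta}$. Also $T=\sigma\sum_iu(x_i)$. Parts (a), (b) and (c) are thus parts (ii), (i) and (iii) of Lemma~\ref{lem:core}.
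\end{proof}

\section{Proofs in Section~\ref{sec:sampler}}

\begin{proof}[Proof of Theorem~\ref{thm:impute}]
We may assume that $H_n=\KL(\nu\|\pi_\theta)$ is finite. Write $P_\theta=\frac1n\sum_iP_i$, where $P_i$ redraws record $i$. By exchangeability, $\KL(\nu P_i\|\pi_\theta)=H_{n-1}$ for each $i$. Convexity of relative entropy and Lemma~\ref{lem:core}(iv) give the contraction.

Next take $\nu=(1+\varepsilon h)\pi_\theta$, with $h$ bounded, symmetric and of mean zero. Expanding Lemma~\ref{lem:core}(iv) to order $\varepsilon^2$ gives $\|P_ih\|^2\le(1-1/n)\|h\|^2$ in $L^2(\pi_\theta)$. Each $P_i$ is an orthogonal projection, so
\begin{equation}\label{eq:spec}
0\le\ip{h}{P_\theta h}\le(1-1/n)\|h\|^2 .
\end{equation}
This is the bound on the gap.

Finally, $P_\theta$ preserves exchangeability and $\KL(F_\theta^{\otimes n}\|\pi_\theta)\le B$. After $j$ updates the relative entropy is at most $Be^{-j/n}$, and Pinsker's inequality completes the proof.
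\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
For functions $h,h'$ of $x$ we have $\ip{h'}{Qh}_\pi=\E_\pi\ip{h'}{P_\theta^nh}_{\pi_\theta}$. Hence $Q$ is self-adjoint and positive semidefinite. For symmetric $h$, \eqref{eq:spec} gives
\[
(1-e^{-1})\Var_{\pi_\theta}(h)\le\ip{h}{(I-P_\theta^n)h}_{\pi_\theta}\le\Var_{\pi_\theta}(h).
\]
Averaging over $\theta$ and comparing with \eqref{eq:ideal} proves the first claim.

For the second, let $h(\theta,x)$ be symmetric in the records and of mean zero. The Dirichlet form of the mixed chain is at least
\[
\tfrac12\min\{\gamma_0,1-e^{-1}\}\,\bigl\{\E\Var(h\mid x)+\E\Var(h\mid\theta)\bigr\}.
\]
On such functions, the conditional expectations $E_1$ given $x$ and $E_2$ given $\theta$ are orthogonal projections with $\|E_2E_1\|^2=1-\gamma_\star$. Any two orthogonal projections satisfy $\|E_1+E_2\|\le1+\|E_2E_1\|$. The term in braces is therefore at least $(1-\sqrt{1-\gamma_\star})\|h\|^2\ge\frac12\gamma_\star\|h\|^2$.
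\end{proof}

\section{Proofs in Section~\ref{sec:necessity}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use the hardness of approximating maximum cut in bounded-degree graphs \citep{berman1999}. There are constants $D$ and $0<\alpha<\beta$ for which the following problem is NP-hard. Given a graph $(\mathcal V,\mathcal E)$ with degrees between $1$ and $D$, distinguish the case where some cut leaves at most $\alpha|\mathcal E|$ edges uncut from the case where every cut leaves at least $\beta|\mathcal E|$ edges uncut. All constants below depend only on $\sigma,D,\alpha,\beta$.

\emph{Step 1: a function with two wells.} For a positive integer $\lambda$, let
\[
q(y)=\sum_{w\ge0}\frac{\lambda^w}{w!}\,e^{-(w-y)^2/(2\sigma^2)} .
\]
As $\lambda\to\infty$, dominated convergence gives
\[
\lambda^{-\lambda}\lambda!\;q(\lambda+y)\to\vartheta(y)=\sum_{j\in\mathbb Z}e^{-(j-y)^2/(2\sigma^2)} .
\]
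By Poisson summation, $\vartheta(y)$ is a positive multiple of $\sum_je^{-2\pi^2\sigma^2j^2}\cos(2\pi jy)$, so $\vartheta(0)=\vartheta(1)>\vartheta(\frac12)$. We can thus fix $\lambda$ with $q(\lambda)q(\lambda+1)>q(\lambda+\frac12)^2$. Put $c=\lambda+\frac12$ and
\[
U(y)=\log q(c+y)+\log q(c-y)-C,
\]
with $C$ chosen so that $\max U=0$. The function $U$ is even and continuous, tends to $-\infty$ at infinity, and has $U(0)<U(\frac12)\le0$. Let $y_*$ be its smallest positive zero.

Fix $\zeta\in(0,1)$ with $\zeta^2\beta>\alpha$. For a positive integer $\ell$, put
\[
H(y,y')=U(y)+U(y')-\frac{(y+y')^2}{2\sigma^2\ell},\qquad c_0=\frac{2y_*^2}{\sigma^2\ell}.
\]
Take $\ell$ so large that $U(y)\le-c_0$ for $|y|\le\zeta y_*$. Then $H\le0$ everywhere, $H(y_*,-y_*)=0$, and $H(y_*,y_*)=H(-y_*,-y_*)=-c_0$. Moreover,
\begin{equation}\label{eq:uncut}
H(y,y')\le-\zeta^2c_0\qquad\text{whenever }yy'\ge0 .
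\end{equation}
Indeed, in that case either one of $|y|,|y'|$ is at most $\zeta y_*$, or $|y+y'|\ge2\zeta y_*$.

\emph{Step 2: the instance.} Let $R$ be a large integer constant, let $K=\lceil\sqrt{DR(2\ell+1)}\rceil$, and fix an integer $K_0>y_*$. We describe $F$ by weights on the cells of $\X$. Each vertex $v$ is a cell of weight $1$. Write $z_v$ for the number of records in it, and put $y_v=z_v/K-K_0$. For each edge $vv'$, create $R$ copies of the following group of query coordinates, each specified by its residual $T_j(x)-s_j$:
\begin{itemize}
\item one coordinate with residual $y_v+y_{v'}$;
\item for each endpoint $v''\in\{v,v'\}$ and each sign, $\ell$ coordinates with residual $w-(c\pm y_{v''})$. Here $w$ counts the records in a new cell of weight $\lambda$, used by that coordinate alone.
\end{itemize}
A vertex cell contributes $\pm1/K$ to at most $DR(2\ell+1)$ coordinates, and a new cell contributes $1$ to one coordinate. Hence $\|t\|\le1$. Finally, add a null cell of weight $n$ with $t=0$.

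Let $N_a$ be the counts of the non-null cells, $\lambda_a$ their weights, and $m=\sum_aN_a$. The prior probability of these counts is proportional to
\[
\chi(m)\prod_a\frac{\lambda_a^{N_a}}{N_a!},\qquad\text{where}\quad 1-\frac{m^2}n\le\chi(m)=\prod_{j=0}^{m-1}\Bigl(1-\frac jn\Bigr)_+\le1 .
\]
Let $\pi'$ be the posterior obtained by replacing $\chi$ with $1$. It does not depend on $n$. Its total variation distance from the true posterior of the counts is at most $\E_{\pi'}[1-\chi(m)]$.

The law $\pi'$ is a product of Poisson laws of total mean $O(|\mathcal E|)$, reweighted by a likelihood that is at most $1$. The term with all counts zero shows that the normalizing constant is at least $e^{-O(|\mathcal E|)}$. Thus $\E_{\pi'}e^m\le e^{O(|\mathcal E|)}$, and $m=O(|\mathcal E|)$ with probability at least $0.95$. Taking $n$ to be a large constant multiple of $|\mathcal E|^2$ makes the distance at most $0.1$.

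\emph{Step 3: reading off a cut.} Summing over the counts of the new cells shows that, under $\pi'$, the vector $z$ has weight
\[
\prod_v\frac1{z_v!}\ \exp\Bigl\{\ell R\sum_{vv'\in\mathcal E}H(y_v,y_{v'})\Bigr\}.
\]
Call $z$ bad if the cut $\{v:y_v>0\}$ leaves at least $\beta|\mathcal E|$ edges uncut. By \eqref{eq:uncut} and $|\mathcal V|\le2|\mathcal E|$, the bad vectors have total weight at most $\exp\{2|\mathcal E|-\ell R|\mathcal E|\beta\zeta^2c_0\}$.

Suppose that some cut leaves at most $\alpha|\mathcal E|$ edges uncut. Choose $z_v$ nearest to $K(K_0\pm y_*)$, with the sign given by the side of $v$. Then $y_v$ is within $1/K$ of $\pm y_*$, and $\log z_v!=O(\sqrt R\log R)$. This vector has weight at least $\exp\{-\ell R|\mathcal E|(\alpha c_0+o(1))\}$, where $o(1)\to0$ as $R\to\infty$, uniformly over graphs. Since $\beta\zeta^2>\alpha$, a large constant $R$ gives $\pi'(z\text{ is bad})\le0.1$.

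A sampler as in the theorem would then find a cut with fewer than $\beta|\mathcal E|$ uncut edges with probability at least $1-0.1-0.1-0.25>\frac12$. In the other case no such cut exists. The instance has polynomial size, so $\mathrm{NP}=\mathrm{RP}$ would follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
After shifting the release by $n\psi(a_0)$, we may assume that $\psi(a_0)=0$. Put $M(a,a')=e^{-\ip{\psi(a)}{\psi(a')}}$ and define $\mathcal Z_n$ by \eqref{eq:gibbs}. Then $p(s\mid F)$ is a constant times $\mathcal Z_n(\omega F)$, for a positive function $\omega$. The function $\mathcal Z_n^{1/n}$ is homogeneous of degree one, so the hypothesis makes it concave on the positive orthant. By continuity, its Hessian at $\delta_{a_0}$ is negative semidefinite.

For $\alpha\in\R^{\X}$, let $z(\tau)=\mathcal Z_n(\delta_{a_0}+\tau\alpha)$. Since $M(a_0,\cdot)=1$,
\[
z(0)=1,\qquad z'(0)=n\sum_a\alpha_a,\qquad z''(0)=n(n-1)\sum_{a,a'}\alpha_a\alpha_{a'}M(a,a').
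\]
The inequality $z''(0)\le(1-1/n)z'(0)^2$ says that the matrix $(1-M(a,a'))$ is positive semidefinite. It is therefore the Gram matrix of vectors $u(a)$, and $\|u(a)\|^2=1-M(a,a)<1$. Gaussian releases whose features have the same Gram matrix are equivalent.
\end{proof}

The condition found here says that $1/M$ is a complete Nevanlinna--Pick kernel, and its representation through the unit ball is that of \citet{agler2000}.

\section{Proofs in Section~\ref{sec:sketch}}\label{sec:proofsketch}

We use the perturbation principle of \citet{holley1987} in the following form. Suppose that the density of one probability measure with respect to another lies between $c$ and $ec$, for some $c>0$. If an inequality $\Var(h)\le C\sum_j\E\Var(h\mid\mathcal G_j)$ holds for one of them, then it holds for the other with $eC$ in place of $C$. This is because each variance term is the infimum of $\E(h-g)^2$ over a class of functions $g$ that does not depend on the measure.

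\begin{proof}[Proof of Proposition~\ref{prop:sketch}]
We sketch the tensor powers recursively, following the idea of \citet{ahle2020}. Choose $L=O(\log 2n)$ with $r^{2L}/(1-r^2)\le1/(2n^2)$, and let $\varepsilon=\min\{1-r^2,\,1/(2Ln^2)\}$. Let $W_1,\dots,W_{L-1}$ be independent matrices with $m_0$ rows and independent $N(0,1/m_0)$ entries. Define
\[
v_1(a)=u(a),\qquad v_{j+1}(a)=W_j\bigl(v_j(a)\otimes u(a)\bigr),\qquad \tilde\phi(a)=\bigl(v_j(a)/\sqrt j\bigr)_{j\le L}.
\]
By the Johnson--Lindenstrauss lemma, such a matrix changes the inner product of two fixed vectors in the unit ball by more than $\varepsilon$ with probability at most $4e^{-cm_0\varepsilon^2}$, for a universal $c>0$. Apply this to all pairs of records, conditionally on the earlier matrices. If the first $j$ matrices succeed, then by induction $\|v_{j+1}\|^2\le r^2+\varepsilon\le1$, so the lemma applies at the next level. With $m_0=O(\varepsilon^{-2}(b+\log(4L/\beta)))$, all levels succeed with probability at least $1-\beta$.

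On this event, induction gives $|\ip{v_j(a)}{v_j(a')}-\ip{u(a)}{u(a')}^j|\le j\varepsilon$. The error in \eqref{eq:sketch} is thus at most $L\varepsilon+r^{2L}/(1-r^2)\le n^{-2}$.

Now assume \eqref{eq:sketch}. The squared sensitivity is at most $\mu^2+4/n^2$, which gives the privacy claim. The likelihood is a product of positive one-record factors and the pair term $\exp\{-\sum_{i<j}\ip{\tilde\phi(x_i)}{\tilde\phi(x_j)}\}$. The pair term is within a factor $e^{\pm1/2}$ of $\prod_{i<j}M(x_i,x_j)$. For laws of the form \eqref{eq:gibbs}, inequality \eqref{eq:spec} says that $\Var(h)\le\sum_i\E\Var(h\mid x_{-i})$ for symmetric $h$. The perturbation principle gives $\gap(P_\theta)\ge1/(en)$. The proof of Theorem~\ref{thm:compare} then gives $\gap(Q)\ge(1-e^{-1/e})\gamma_\star\ge0.3\,\gamma_\star$.
\end{proof}

\section{Proofs in Section~\ref{sec:expfam}}

\begin{proof}[Proof of Theorem~\ref{thm:expfam}]
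For $\theta\in\R^d$, let $\Lambda(\theta)=\log\int e^{\ip{\theta}{T(x)}}\eta(s\mid x)\,F_0^{\otimes n}(dx)$. Theorem~\ref{thm:structure}(c) gives $\nabla^2\Lambda(\theta)=\Cov_{\pi_\theta}(T)\preceq\sigma^2I_d$ on all of $\R^d$. Since $p(\theta\mid s)\propto e^{-V-nA+\Lambda}$ on $\Theta$, the first claim follows. The same Hessian bound gives
\begin{equation}\label{eq:subg}
\log\E_{\pi_\theta}\exp\ip{\xi}{T-\E_{\pi_\theta}T}\le\sigma^2\|\xi\|^2/2\qquad\text{for all }\xi\in\R^d .
\end{equation}

The rest is a two-scale entropy argument of the kind used by \citet{bauerschmidt2019}. At the start of an iteration, let $x$ have density $h$ with respect to its posterior law. The function $h$ is symmetric and lies between two positive constants, since this holds initially and is preserved by $Q$. After Step 1 the joint law is $\nu=h(x)\,\pi$. Its relative entropy equals that of its $x$-marginal, and it splits as $D_1+D_2$, where
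\[
D_1=\E_\nu\log g(\theta),\qquad g(\theta)=\E_{\pi_\theta}h,\qquad D_2=\E_\nu\KL\bigl(\nu(\cdot\mid\theta)\,\|\,\pi_\theta\bigr).
\]
Differentiating gives $\nabla\log g(\theta)=\E_\nu[T\mid\theta]-\E_{\pi_\theta}T$. By \eqref{eq:subg} and the variational formula for relative entropy, applied with $\xi=\sigma^{-2}\nabla\log g(\theta)$,
\[
\|\nabla\log g(\theta)\|^2\le2\sigma^2\KL\bigl(\nu(\cdot\mid\theta)\,\|\,\pi_\theta\bigr).
\]
A $c$-strongly log-concave law $\varpi$ on an open convex set satisfies the logarithmic Sobolev inequality $\KL(g\varpi\|\varpi)\le\frac1{2c}\int\|\nabla\log g\|^2g\,d\varpi$ \citep{bakry1985,bobkov2000}. With $c=\kappa-\sigma^2$ this gives
\[
D_1\le\frac{\sigma^2}{\kappa-\sigma^2}\,D_2,\qquad\text{that is,}\qquad D_2\ge\Bigl(1-\frac{\sigma^2}\kappa\Bigr)(D_1+D_2).
\]
Step 2 leaves $D_1$ unchanged. By Theorem~\ref{thm:impute} it multiplies $D_2$ by at most $e^{-1}$. So it removes at least a fraction $(1-e^{-1})(1-\sigma^2/\kappa)$ of the joint relative entropy. Discarding $\theta$ before the next iteration cannot increase relative entropy, and the initial value is at most $B$.
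\end{proof}

\section{Proofs in Section~\ref{sec:convex}}

\subsection{The spectral gap}

Parametrize a chord of $\Theta$, with endpoints $\theta_0,\theta_1$ on the boundary, by $\theta_\tau=(1-\tau)\theta_0+\tau\theta_1$. The Hilbert distance between two points of the chord is $d_H(\theta_\tau,\theta_{\tau'})=|\operatorname{logit}\tau-\operatorname{logit}\tau'|$. Their cross-ratio distance is $e^{d_H}-1$. We use the following result of \citet[Theorem~2.5]{lovasz2007}. If $\varpi$ has a log-concave density on $\Theta$, and $S_1,S_2,S_3$ is a measurable partition of $\Theta$, then
\begin{equation}\label{eq:LV}
\varpi(S_3)\ge\bigl(e^{d_H(S_1,S_2)}-1\bigr)\,\varpi(S_1)\,\varpi(S_2).
\end{equation}
Write $|\nabla g|(\theta)=\limsup_{\theta'\to\theta}|g(\theta')-g(\theta)|/d_H(\theta,\theta')$. The next lemma is Cheeger's inequality in this setting.

\begin{lem}\label{lem:cheeger}
For such $\varpi$ and every bounded $d_H$-Lipschitz function $g$, we have $\Var_\varpi(g)\le16\,\E_\varpi|\nabla g|^2$.
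\end{lem}

\begin{proof}
We may assume that $0$ is a median of $g$. Let $f=g|g|$, and let $f^\varepsilon(\theta)$ be the supremum of $f$ over the open $d_H$-ball of radius $\varepsilon$ about $\theta$. The sets $\{f>c\}$ and $\{f^\varepsilon\le c\}$ are at distance at least $\varepsilon$. Applying \eqref{eq:LV} to them and integrating over $c$ gives
\[
\E\,\frac{f^\varepsilon-f}\varepsilon\ge\int\varpi(f>c)\,\varpi(f^\varepsilon\le c)\,dc .
\]
Since $f$ is bounded and Lipschitz, we may let $\varepsilon\to0$. As $0$ is a median of $f$, we obtain
\[
\E|\nabla f|\ge\int\varpi(f>c)\,\varpi(f\le c)\,dc\ge\tfrac12\E|f|=\tfrac12\E g^2 .
\]
The left side is at most $2(\E g^2)^{1/2}(\E|\nabla g|^2)^{1/2}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The posterior of $\theta$ is log-concave by Theorem~\ref{thm:structure}(a). Let $h$ be a bounded function of $x$, and put $g(\theta)=\E_{\pi_\theta}h$. Both $g$ and $\Var_{\pi_\theta}(h)$ are ratios of polynomials in $\theta$ with positive denominators, so they are smooth.

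Along a chord, $F_{\theta_\tau}=(1-\tau)F_{\theta_0}+\tau F_{\theta_1}$. The function $q_\tau=\tau\,dF_{\theta_1}/dF_{\theta_\tau}$ takes values in $[0,1]$, and
\[
\tau(1-\tau)\,\frac{d(F_{\theta_1}-F_{\theta_0})}{dF_{\theta_\tau}}=q_\tau-\tau .
\]
With $y=\operatorname{logit}\tau$, it follows that
\[
\frac{d}{dy}\,g(\theta_\tau)=\Cov_{\pi_{\theta_\tau}}\Bigl(h,\ \sum_iq_\tau(x_i)\Bigr).
\]
By Theorem~\ref{thm:structure}(b), the sum has variance at most $n/4$. Hence $g$ is $d_H$-Lipschitz, and $|\nabla g|^2(\theta)\le\frac n4\Var_{\pi_\theta}(h)$. Lemma~\ref{lem:cheeger} now gives
\[
\Var_\pi(h)=\E_\pi\Var_{\pi_\theta}(h)+\Var_\pi(g)\le(4n+1)\,\E_\pi\Var_{\pi_\theta}(h).
\]
Bounded functions are dense, so $\gamma_\star\ge1/(4n+1)$. Theorem~\ref{thm:compare} gives the bound for $Q$.
\end{proof}

This proof uses only Lemma~\ref{lem:core}. It therefore applies to any likelihood of the form $\prod_i\omega(x_i)\prod_{i<j}M(x_i,x_j)$, with $\log\omega$ bounded and $M$ as in \eqref{eq:gibbs}.

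\subsection{Sampling by simulation}

\begin{proof}[Proof of Theorem~\ref{thm:simulate}]
Write $\tilde\Phi(x)=\sum_i\tilde\phi(x_i)$, $\tilde\mu^2=\mu^2+4/n^2$ and $J=\lceil n^2\tilde\mu^2\rceil$. We anneal along the Gaussian observation process of stochastic localization \citep{elalaoui2022}. Represent the release as $s=Y_1$, where $Y_\lambda=\lambda\tilde\Phi(x)+\mathsf B_\lambda$ and $\mathsf B$ is a standard Brownian motion. The bridge $Y_\lambda-\lambda Y_1$ is independent of $(\theta,x,s)$, so the analyst can generate $Y_{j/J}$ for $j=0,\dots,J$. Let $\pi^{(j)}$ be the posterior given $Y_{j/J}$. It is also the posterior given $Y_0,\dots,Y_{j/J}$, and with $\lambda=j/J$ its likelihood is $\exp\{\ip{Y_\lambda}{\tilde\Phi(x)}-\lambda\|\tilde\Phi(x)\|^2/2\}$.

The algorithm draws $x$ from the prior predictive law $\pi^{(0)}$. For $j=1,\dots,J$ it runs $L$ iterations of Algorithm~\ref{alg:da} with target $\pi^{(j)}$. Each record update is replaced by drawing $N$ candidates from $F_\theta$ and selecting one with probability proportional to its likelihood. At the end it draws $\theta\sim p(\theta\mid x)$.

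\emph{Step 1: the gap at each stage.} For $0<\lambda\le1$ we have $(1-z)^\lambda=1-\sum_{m\ge1}c_mz^m$ with $c_m\ge0$. So $e^{-\lambda k(a,a')}=1-\ip{u_\lambda(a)}{u_\lambda(a')}$, where $u_\lambda=(\sqrt{c_m}\,u^{\otimes m})_m$ and $\|u_\lambda\|^2\le1-(1-r^2)^\lambda<1$. By \eqref{eq:sketch}, the likelihood at stage $j$ is within a factor $e^{\pm1/2}$ of one to which Lemma~\ref{lem:core} applies. The perturbation principle of Section~\ref{sec:proofsketch} gives $\gap(P_\theta)\ge1/(en)$ and $\gamma_\star\ge1/(e(4n+1))$. For a model with one distribution, $\gamma_\star=1$. In either case the kernel with exact updates has gap at least $0.3\,\gamma_\star\ge1/(50n)$.

\emph{Step 2: warm starts.} Let $C_j$ be the squared $L^2(\pi^{(j)})$ norm of $d\pi^{(j-1)}/d\pi^{(j)}$. Let $p_x$ be the density of the increment $Y_{j/J}-Y_{(j-1)/J}$ given $x$, which is $N(\tilde\Phi(x)/J,\,I/J)$. Let $\bar p$ be its average over $\pi^{(j-1)}$. Given the past, take $x,x'$ independent from $\pi^{(j-1)}$. Bayes' rule and Jensen's inequality give
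\[
\E C_j=\E\int\frac{\bar p^{\,2}}{p_{x'}}\le\E\int\frac{p_x^2}{p_{x'}}
=\E\exp\bigl\{\|\tilde\Phi(x)-\tilde\Phi(x')\|^2/J\bigr\}\le e .
\]

\emph{Step 3: the error of one update.} Fix $(\theta,x_{-i},Y_\lambda)$, and let $\varrho$ be the density of the exact conditional law of $x_i$ with respect to $F_\theta$. For candidates $a_1,\dots,a_N$, the exact and approximate probabilities of a set $S$ are
\[
\E\,\frac{\sum_l\varrho(a_l)\mathbf 1_S(a_l)}{N}\qquad\text{and}\qquad\E\,\frac{\sum_l\varrho(a_l)\mathbf 1_S(a_l)}{\sum_l\varrho(a_l)} .
\]
The total variation error $\mathsf e$ is thus at most $\E|1-N^{-1}\sum_l\varrho(a_l)|$. Hence $\mathsf e^2\le N^{-1}\int\varrho^2\,dF_\theta$.

Now draw $(\theta,x)$ from $\pi^{(j)}$ and average over $Y$. The triple $(\theta,x,Y_\lambda)$ then has its law under the model. Given $(\theta,x_{-i})$, let $p_a$ be the density of $Y_\lambda$ when $x_i=a$, and let $\bar p$ be its average over $F_\theta$. Then $\varrho(a)=p_a(Y_\lambda)/\bar p(Y_\lambda)$. For independent $a,a'\sim F_\theta$, Jensen's inequality gives
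\[
N\,\E\,\mathsf e^2\le\E\int\frac{p_a^2}{\bar p}\le\E\int\frac{p_a^2}{p_{a'}}
=\E\exp\bigl\{\lambda\|\tilde\phi(a)-\tilde\phi(a')\|^2\bigr\}\le e^{\tilde\mu^2}.
\]

\emph{Step 4: the total error.} Fix the path $Y$, and run stage $j$ with exact updates from $\pi^{(j-1)}$. The initial density is symmetric in the records. By Step 1, the final law of $x$ is within total variation distance $\sqrt{C_j}\,e^{-L/(50n)}$ of its target. Every intermediate law has a density of $L^2(\pi^{(j)})$ norm at most $\sqrt{C_j}$. Couple the exact and approximate chains until they first differ. By the Cauchy--Schwarz inequality, each of the $nL$ updates separates them with probability at most $\sqrt{C_j}\,\|\mathsf e\|_{L^2(\pi^{(j)})}$.

Markov kernels do not increase total variation distance, so the errors of the $J$ stages add. Averaging over $Y$, and using Steps 2 and 3 with the Cauchy--Schwarz inequality, we get
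\[
\E\,\TV\bigl(\hat\pi_s,\ p(\theta,x\mid s)\bigr)\le J\sqrt e\,\Bigl\{e^{-L/(50n)}+nL\sqrt{e^{\tilde\mu^2}/N}\Bigr\}.
\]
This is at most $\delta$ for $L=\lceil50n\log(4J/\delta)\rceil$ and $N=\lceil e^{\tilde\mu^2}(4JnL/\delta)^2\rceil$. The algorithm uses $O(JLnN)$ of the listed operations, which is polynomial in $n$ and $1/\delta$.
\end{proof}

\end{document}
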